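\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\coker}{coker}

\title{Barcodes determine amplitudes up to logarithmic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
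An amplitude is a monotone and subadditive measure of the size of a persistence module. In one parameter every amplitude is a function of the barcode, whereas multiparameter modules have no barcode and admit no discrete classification. We show that barcodes nevertheless control all amplitudes, over every field and in any number of parameters. To a finitely encoded module of size $D$ we associate $O(\log D)$ barcodes, whose amplitudes determine that of the module within a factor $O(\log^2 D)$, simultaneously for all amplitudes. For homogeneous amplitudes the factor can be reduced to $O(\log D)$. This order is optimal already in two parameters, and over an uncountable field no discrete invariant improves on it. As an application, we show that on a finite poset every amplitude distance is universal among stable distances, up to a factor $O(\log^2 D)$.
\end{abstract}

\section{Introduction}

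Much of the success of one-parameter persistent homology in topological data analysis rests on the barcode. A one-parameter persistence module is a direct sum of interval modules. Hence every way of measuring its size, from the length of the longest bar to the total persistence, is a function of a list of intervals. These measurements also give rise to the bottleneck and Wasserstein distances, in which the stability theorems are stated.

With two or more parameters there is no such list. No discrete invariant is complete \cite{CZ}, indecomposable modules are dense in the interleaving distance \cite{BS}, and common constructions on random data are unlikely to be interval decomposable \cite{AKS}. Several invariants recover intervals by allowing negative multiplicities \cite{AENY,BOO}. They reproduce the rank invariant exactly, but they do so through cancellation, and therefore do not directly bound a nonlinear measure of size.

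Another approach starts from the measurement itself. Following the noise systems of \cite{SCLRO}, Giunti, Nolan, Otter and Waas \cite{GNOW} call a function $\alpha$ on modules an \emph{amplitude} if it is monotone under subobjects and quotients, and subadditive on short exact sequences. A related notion is studied in \cite{BSS}. Each amplitude defines a distance $\dist_\alpha$, and the interleaving and Wasserstein distances arise in this way up to constants. To classify and compare amplitudes, the authors of \cite{GNOW} evaluate them on interval modules. They prove that two classes are determined by these values: the additive amplitudes and, extending a result of \cite{GC}, those that turn direct sums into maxima. For a general amplitude they give a lower and an upper bound in terms of intervals, whose ratio can be as large as the total dimension of the module. This leaves the main question open: how much of an arbitrary amplitude is visible on barcodes?

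In this work we answer the question up to one logarithmic factor. Let $M$ be a module of total dimension $D$ over any finite poset. In Section~\ref{S:class} we construct direct sums of interval modules $B_1,\dots,B_k$, with $k\le\log_2(2D)$, such that \emph{every} amplitude satisfies
\[
\frac{1}{7\log_2(2D)}\,\max_i\alpha(B_i)\ \le\ \alpha(M)\ \le\ \sum_i\alpha(B_i)
\]
(Theorem~\ref{T:main}). The constants do not depend on the poset, the field or the amplitude. Thus an inequality between amplitudes that holds on barcodes holds on all modules, up to a factor $7\log_2^2(2D)$. The result passes to finitely encoded modules over arbitrary posets. For an $n$-parameter module with $N$ generators and relations, the factor is $O(n\log^2N)$. The barcodes can be found by repeatedly discarding half of the generators at random.

For amplitudes that scale by a power under taking multiples of a module, we reduce the factor to $\log_2(2g)$, where $g$ is the number of generators (Theorem~\ref{T:hom}). If $\alpha$ is additive on direct sums, there is even a linear formula: a single barcode with nonnegative rational multiplicities computes $\alpha(M)$ within a factor $1+\ln g$ (Theorem~\ref{T:split}).

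We then show in Section~\ref{S:disc} that a logarithmic loss cannot be avoided. In two parameters there are amplitudes, additive on direct sums, that agree on all barcodes and differ by a factor $\Omega(\log D)$ on a module of dimension $D$. Over an uncountable field, the same loss occurs for every invariant with countably many values (Theorem~\ref{T:lower}). Hence the order in Theorems~\ref{T:hom} and~\ref{T:split} is optimal. For arbitrary amplitudes, we do not determine the optimal order between $\log D$ and $\log^2D$.

Finally, in Section~\ref{S:stab} we turn to distances. Perturbing a multifiltered complex moves each cell across an interval, so a perturbation has a barcode, to which any amplitude can be applied. The distance $\dist_\alpha$ is stable with respect to this measure of the perturbation, by an extension of the cellular stability theorem of \cite{ST}. We prove that on a finite poset it is the largest stable distance, up to the factors above (Theorem~\ref{T:univ}). This gives, for every amplitude, an approximate analogue of the universality theorems for the interleaving distance \cite{Les} and the presentation distances \cite{BL}.

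Our proofs use several earlier ideas. The sampling step adapts Karger's theorem that a random sample spans a matroid with many disjoint bases \cite{Kar}. We combine it with the usual linear representation of a matroid union and with the covering theorem of Edmonds \cite{Edm}. Averaging over orderings, as in Theorem~\ref{T:split}, is the device behind the Shapley value \cite{Sha}. The lower bound iterates the configuration of four lines in a plane used in \cite{CZ}.

\section{Amplitudes, barcodes and finiteness conditions}\label{S:prelim}

We fix a field $\F$ and a finite poset $P$. A \define{module} is a functor from $P$ to finite-dimensional $\F$-vector spaces. We write $\dim M=\sum_p\dim M_p$, and $M^t$ for the direct sum of $t$ copies of $M$. The \define{factors} of a filtration $0=M_0\subseteq\dots\subseteq M_k=M$ are the modules $M_i/M_{i-1}$.

\begin{definition}[\cite{GNOW}]
An \define{amplitude} is a function $\alpha$ from modules to $[0,\infty]$ such that $\alpha(0)=0$ and, for every short exact sequence $0\to A\to B\to C\to0$,
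\[
\max\{\alpha(A),\alpha(C)\}\le\alpha(B)\le\alpha(A)+\alpha(C).
\]
It is \define{additive} if the second inequality is always an equality.
\end{definition}

We use three consequences without further comment. We have $\alpha(N)\le\alpha(M)$ when $N$ is a subquotient of $M$. The value $\alpha(M)$ is at most the sum of the values on the factors of any filtration. In particular, $\alpha(M^t)\le t\alpha(M)$.

\begin{definition}
An amplitude is \define{split-additive} if $\alpha(M\oplus N)=\alpha(M)+\alpha(N)$ for all $M,N$. It is \define{homogeneous} of degree $\theta$ if $\alpha(M^t)=t^\theta\alpha(M)$ for all $M$ and $t\ge1$.
\end{definition}

\begin{example}
Split-additive amplitudes, and the weighted $\ell^r$-norms of the Hilbert function $p\mapsto\dim M_p$, are homogeneous of degree $1$. Amplitudes that turn direct sums into maxima have degree $0$. In one parameter, the $\ell^r$-norm of the bar lengths has degree $1/r$, while the total length of the two longest bars is not homogeneous.
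\end{example}

The next construction provides many split-additive amplitudes that are not additive.

\begin{lemma}\label{L:envelope}
Let $\varphi$ be a function from modules to $[0,\infty)$ that is additive on direct sums and satisfies $\varphi(A)\le\varphi(B)\le\varphi(A)+\varphi(C)$ for every short exact sequence $0\to A\to B\to C\to0$. Then
\[
\widehat\varphi(M)=\sup_{S\subseteq M}\varphi(M/S)
\]
is a split-additive amplitude.
\end{lemma}

\begin{proof}
Monotonicity under quotients is clear. If $S\subseteq A\subseteq B$, then $A/S\subseteq B/S$, which gives monotonicity under submodules. For any $S\subseteq B$, the sequence
\[
0\to A/(A\cap S)\to B/S\to B/(A+S)\to0
\]
gives subadditivity. Submodules of the form $S\oplus S'$ show that $\widehat\varphi(M\oplus N)\ge\widehat\varphi(M)+\widehat\varphi(N)$.
\end{proof}

For instance, if $\varphi$ is the dimension of the socle, then $\widehat\varphi(M)$ is the largest dimension of a semisimple subquotient of $M$. In one parameter this is the number of bars.

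\begin{definition}
An \define{interval} is the intersection of an upset and a downset of $P$. It may be empty or disconnected. The \define{interval module} $\F[I]$ is $\F$ on $I$ and $0$ elsewhere, with identity maps inside $I$. A \define{barcode module} is a finite direct sum of interval modules. We call it \define{rooted} if it can be written using only intervals that have a least element.
\end{definition}

\begin{notation}\label{N:gen}
An \define{element} of $M$ is a vector $y\in M_q$ for some $q\in P$. We write $y_p$ for its image in $M_p$ if $q\le p$, and put $y_p=0$ otherwise. A set $Y$ of elements generates the submodule $\gen{Y}$, where $\gen{Y}_p$ is the span of the $y_p$ with $y\in Y$. A nonzero module generated by one element is the interval module of an interval with a least element. Thus, for $Y'\subseteq Y$,
\[
B(Y,Y')=\bigoplus_{y\in Y}\frac{\gen{y}}{\gen{y}\cap\gen{Y'}}\ \cong\ \bigoplus_{y\in Y}\F\bigl[\{p\mid y_p\notin\gen{Y'}_p\}\bigr]
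\]
is a rooted barcode module. It surjects onto $\gen{Y}/\gen{Y'}$.
\end{notation}

\begin{remark}\label{R:encoded}
The bounds of Section~\ref{S:class} extend to the abelian categories of finitely encoded modules over an arbitrary poset $\mathcal Q$ considered in \cite[Sec.~3]{GNOW}, following \cite{Mil}. An object of such a category has the form $e^*M$, where $e\colon\mathcal Q\to P$ is an encoding map to a finite poset. The functor $e^*$ is exact and sends $\F[I]$ to $\F[e^{-1}(I)]$. So for an amplitude $\alpha$ on the encoded modules, we may apply our results to $\alpha\circ e^*$ and pull the barcodes back along $e$. The relevant size is then $\dim M$.

For example, an $\R^n$-module with $N$ generators and relations in total is encoded by the grid of their coordinates. The encoding module has at most $N$ generators and dimension at most $N^{n+1}$.
\end{remark}

\section{Classification of amplitudes by their values on barcodes}\label{S:class}

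In this section we bound an amplitude from both sides by its values on barcode modules. We first treat all amplitudes at once, and then obtain sharp bounds for the homogeneous ones.

\subsection{Arbitrary amplitudes}

\begin{theorem}\label{T:main}
Let $M\neq0$ be a module generated by $g$ elements, and let $D=\dim M$. There are integers $k\le\log_2(2g)$ and $s\le7\log_2(2D)$, a filtration $0=M_0\subseteq\dots\subseteq M_k=M$, and rooted barcode modules $B_1,\dots,B_k$ such that, for each $i$,
\begin{enumerate}
\item $M_i/M_{i-1}$ is a quotient of $B_i$;
\item $B_i$ is a subquotient of $M^s$.
\end{enumerate}
Consequently, every amplitude $\alpha$ satisfies
\begin{equation}\label{E:main}
\frac1s\max_i\alpha(B_i)\le\alpha(M)\le\sum_{i=1}^k\alpha(B_i).
\end{equation}
\end{theorem}

Any chain of generating sets yields barcodes with the first property. The difficulty is the second one, because a module may have many more generators than its dimension at a given point. We will separate the generators at each point into a redundant part, which a random half of the generators still spans, and a sparse part, which becomes linearly independent in $M^s$.

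Until the end of the proof we fix $M$ and put
\[
\sigma=\lceil3\ln(2D)\rceil\ge3,\qquad s=\sigma+\lceil2\log_2(2D)\rceil .
\]
Then $s\le(3\ln2+2)\log_2(2D)+2\le7\log_2(2D)$.

Let $Y$ be a set of at most $D$ elements of $M$. For each $p\in P$, choose a subspace $W_p\subseteq M_p$ that maximizes
\[
W\longmapsto\#\{y\in Y\mid y_p\in W\}-\sigma\dim W .
\]
We do not require these subspaces to form a submodule. Comparing $W_p$ with a smaller or larger subspace $H$ of $M_p$ gives
\begin{align}
\#\{y\mid y_p\in W_p\setminus H\}&\ge\sigma\dim(W_p/H)&&\text{if }H\subseteq W_p,\label{E:dense}\\
\#\{y\mid y_p\in H\setminus W_p\}&\le\sigma\dim(H/W_p)&&\text{if }H\supseteq W_p.\label{E:sparse}
\end{align}

\begin{lemma}\label{L:span}
There is a subset $Y'\subseteq Y$ with $|Y'|\le|Y|/2$ such that $W_p\subseteq\gen{Y'}_p$ for all $p$.
\end{lemma}

\begin{proof}
If all $W_p$ vanish, take $Y'=\emptyset$. Otherwise \eqref{E:dense} with $H=0$ gives $|Y|\ge\sigma\ge3$, so $m=\lfloor|Y|/2\rfloor$ is at least $|Y|/3$. Draw $m$ elements of $Y$ independently and uniformly, and let $Y'$ be the set of elements drawn.

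Fix $p$. Let $H_i$ be the intersection of $W_p$ with the span at $p$ of the first $i$ draws, and let $d_i=\dim(W_p/H_i)$. By \eqref{E:dense}, the next draw lies in $W_p\setminus H_i$ with conditional probability at least $\sigma d_i/|Y|$. In that case $d_{i+1}\le d_i-1$, and in any case $d_{i+1}\le d_i$. Hence
\[
\mathbb E[d_m]\le\Bigl(1-\frac{\sigma}{|Y|}\Bigr)^m\dim W_p\le e^{-\sigma/3}\dim M_p\le\frac{\dim M_p}{2D}.
\]
Summing over $p$, we find that with probability at least $1/2$ we have $d_m=0$ at every point.
\end{proof}

\begin{lemma}\label{L:indep}
There are vectors $u_y\in\F^s$, for $y\in Y$, with the following property. For every $p$, the vectors $\bar y_p\otimes u_y$ with $y_p\notin W_p$ form a linearly independent family in $(M_p/W_p)\otimes\F^s$. Here $\bar y_p$ denotes the class of $y_p$.
\end{lemma}

\begin{proof}
Let $Y_p=\{y\in Y\mid y_p\notin W_p\}$. This set is nonempty for at most $D$ points $p$. By \eqref{E:sparse}, an $r$-dimensional subspace of $M_p/W_p$ contains $\bar y_p$ for at most $\sigma r$ elements $y\in Y_p$.

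Suppose first that $\F$ is infinite. The covering theorem \cite{Edm} states that a finite family of vectors can be partitioned into $\sigma$ independent subfamilies if every subfamily $A$ satisfies $|A|\le\sigma\dim\operatorname{span}A$. Apply it to $(\bar y_p)_{y\in Y_p}$, and let $u_y$ be the $i$-th standard basis vector when $y$ belongs to the $i$-th part. This choice works at $p$. So the choices that work at $p$ form a nonempty Zariski open subset of $(\F^s)^Y$. Finitely many such subsets have a common point.

Now suppose that $\F$ has $q$ elements, and choose the $u_y$ independently and uniformly. Let $c\in\F^{Y_p}$ be nonzero, and let $r\ge1$ be the dimension of the span of those $\bar y_p$ with $c_y\neq0$. The linear map
\[
(u_y)_y\longmapsto\sum_{y\in Y_p}c_y\,\bar y_p\otimes u_y
\]
has rank $rs$, so it vanishes with probability $q^{-rs}$. For given $p$ and $r$ there are at most $D^r$ possible spans, and each of them arises from at most $q^{\sigma r}$ vectors $c$. Since $q^{s-\sigma}\ge4D^2$, the probability of a linear dependence at some point is at most
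\[
D\sum_{r\ge1}\bigl(Dq^{\sigma-s}\bigr)^r\le D\sum_{r\ge1}(4D)^{-r}\le\frac13 .\qedhere
\]
\end{proof}

\begin{proposition}\label{P:halve}
Every set $Y$ of at most $D$ elements of $M$ has a subset $Y'$ with $|Y'|\le|Y|/2$ such that $B(Y,Y')$ is a subquotient of $M^s$.
\end{proposition}

\begin{proof}
Take $Y'$ and $u_y$ from Lemmas~\ref{L:span} and~\ref{L:indep}. Consider the morphism
\[
\psi\colon\bigoplus_{y\in Y}\gen{y}\longrightarrow M\otimes\F^s=M^s,\qquad(x_y)_y\longmapsto\sum_yx_y\otimes u_y .
\]
Let $(c_yy_p)_y$ lie in the kernel of $\psi$ at $p$. Reducing modulo $W_p$, Lemma~\ref{L:indep} shows that $c_y=0$ whenever $y_p\notin W_p$. For all other $y$ we have $y_p\in W_p\subseteq\gen{Y'}_p$. Therefore
\[
\ker\psi\subseteq\bigoplus_{y\in Y}\bigl(\gen{y}\cap\gen{Y'}\bigr),
\]
and $B(Y,Y')$ is a quotient of the image of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
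Discarding redundant generators, we obtain a generating set $Y^0$ with at most $\min\{g,D\}$ elements. Repeated use of Proposition~\ref{P:halve} gives sets $Y^0\supseteq Y^1\supseteq\cdots$ with $|Y^i|\le2^{-i}g$. In particular $Y^k=\emptyset$ for $k=\lfloor\log_2g\rfloor+1$. Put $M_i=\gen{Y^{k-i}}$ and $B_i=B(Y^{k-i},Y^{k-i+1})$. The two properties follow from Notation~\ref{N:gen} and Proposition~\ref{P:halve}. The first gives the upper bound in \eqref{E:main}, and the second gives $\alpha(B_i)\le\alpha(M^s)\le s\alpha(M)$.
\end{proof}

\begin{remark}
The subspaces $W_p$ and the vectors $u_y$ are needed only in the proof. To compute the $B_i$, it suffices to sample the sets $Y^i$ and test membership in spans by Gaussian elimination. If we double $\sigma$, each sampling step fails with probability at most $1/(4D)$, and there are at most $D$ steps. So with probability at least $3/4$ this procedure gives \eqref{E:main} for all amplitudes, with $s\le10\log_2(2D)$.

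One may also use the single barcode module $B=\bigoplus_iB_i$. It satisfies $\alpha(M)/k\le\alpha(B)\le ks\,\alpha(M)$.
\end{remark}

We can now reduce the classification of amplitudes to barcodes. Put $K(D)=7\log_2^2(2D)$. By a \define{barcode cover} of $M$ we mean a finite list of barcode modules $B_i$ such that $M$ has a filtration whose $i$-th factor is a subquotient of $B_i$. The empty list covers $0$. A function $\Phi$ from barcode modules to $[0,\infty]$ is \define{admissible} if $\Phi(B)\le\sum_i\Phi(B_i)$ for every barcode cover of a barcode module $B$.

\begin{corollary}\label{C:class}
Let $M\ne0$ be a module and $D=\dim M$.
\begin{enumerate}
\item If two amplitudes satisfy $\alpha\le\beta$ on barcode modules, then $\alpha(M)\le K(D)\beta(M)$.
\item The restrictions of amplitudes to barcode modules are exactly the admissible functions. An admissible $\Phi$ has a largest extension $\Phi^+$ to an amplitude, and every extension $\alpha$ satisfies $\alpha(M)\le\Phi^+(M)\le K(D)\alpha(M)$.
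\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{E:main}, $\alpha(M)\le\sum_i\alpha(B_i)\le\sum_i\beta(B_i)\le ks\,\beta(M)$, where we may assume $g\le D$. This proves the first claim.

Restrictions of amplitudes are clearly admissible. Given an admissible $\Phi$, let $\Phi^+(M)$ be the infimum of $\sum_i\Phi(B_i)$ over all barcode covers of $M$. A cover of a module also covers its submodules and quotients, by the induced filtrations. Covers of the two ends of a short exact sequence concatenate to a cover of the middle term. Hence $\Phi^+$ is an amplitude. It extends $\Phi$ by admissibility, and it dominates every other extension. The last inequality follows from the first claim.
\end{proof}

\subsection{Homogeneous and split-additive amplitudes}

For homogeneous amplitudes we may replace $M$ by a large multiple. This allows us to use all orderings of the generators at once, instead of sampling. Let $Y$ be a generating set of $M$ with $g\ge1$ elements. For $z\in Z\subseteq Y$, put
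\[
C(Z,z)=\gen{Z}/\gen{Z\setminus\{z\}},\qquad C(Z)=\bigoplus_{z\in Z}C(Z,z).
\]
Each $C(Z,z)$ is generated by the class of $z$, so $C(Z)$ is a rooted barcode module.

\begin{lemma}\label{L:private}
The module $C(Z)$ is a quotient of $\gen{Z}$, and hence a subquotient of $M$.
\end{lemma}

\begin{proof}
The quotient maps combine into a morphism $\gen{Z}\to C(Z)$. It sends $z$ to the generator of $C(Z,z)$ and to zero in all other summands, so it is surjective.
\end{proof}

\begin{theorem}\label{T:hom}
Let $k=\lfloor\log_2g\rfloor+1$. There are barcode modules $B_1,\dots,B_k$ such that every homogeneous amplitude $\alpha$, of any degree $\theta$, satisfies
\[
\max_i\alpha(B_i)\le(g!)^\theta\alpha(M)\le\sum_{i=1}^k\alpha(B_i).
\]
In particular, two homogeneous amplitudes of the same degree that agree on barcode modules differ on $M$ by a factor of at most $\log_2(2g)$.
\end{theorem}

\begin{proof}
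For each ordering $y_1,\dots,y_g$ of $Y$, filter $M$ by the submodules $\gen{y_l\mid l<2^i}$, for $0\le i\le k$. With $j=2^{i-1}$, the $i$-th factor is a quotient of
\[
\bigoplus_{j\le l\le\min\{2j-1,\,g\}}C\bigl(\{y_1,\dots,y_{j-1},y_l\},y_l\bigr).
\]
Let $B_i$ be the direct sum of these modules over all $g!$ orderings. The direct sum of the filtrations is a filtration of $M^{g!}$ whose $i$-th factor is a quotient of $B_i$. This gives the upper bound.

For fixed $l$, each pair $(Z,z)$ with $|Z|=j$ arises from $(j-1)!\,(g-j)!$ orderings, and $l$ takes at most $j$ values. So $B_i$ is a direct summand of $\bigoplus_{|Z|=j}C(Z)^{j!(g-j)!}$. By Lemma~\ref{L:private}, it is a subquotient of $M^{g!}$. This gives the lower bound.
\end{proof}

In the split-additive case the estimate can be made linear. An ordering $y_1,\dots,y_g$ of $Y$ gives a filtration of $M$ with the interval modules $C(\{y_1,\dots,y_j\},y_j)$ as factors. Their direct sum is an initial module in the sense of Gr\"obner theory.

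\begin{definition}
For a nonempty interval $I$, let $b_Y(I)$ be the number of these factors that are isomorphic to $\F[I]$, averaged over all orderings of $Y$. We call $b_Y$ the \define{mean barcode} of $M$ with respect to $Y$.
\end{definition}

\begin{theorem}\label{T:split}
Every split-additive amplitude $\alpha$ satisfies
\[
\alpha(M)\le\sum_{I:\ b_Y(I)>0}b_Y(I)\,\alpha(\F[I])\le\Bigl(1+\frac12+\dots+\frac1g\Bigr)\alpha(M).
\]
If $\alpha$ is additive, the first inequality is an equality.
\end{theorem}

\begin{proof}
For each ordering, $\alpha(M)$ is at most the sum of the amplitudes of the factors, with equality if $\alpha$ is additive. Averaging proves the claims about the first inequality.

For a uniformly random ordering, the $j$-th factor is $C(Z,z)$, where $Z$ is a uniform $j$-element subset of $Y$ and $z$ is uniform in $Z$. By split-additivity and Lemma~\ref{L:private}, its expected amplitude is
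\[
\frac1j\,\mathbb E\bigl[\alpha(C(Z))\bigr]\le\frac{\alpha(M)}{j}.
\]
Summing over $j$ gives the second inequality.
\end{proof}

For later use, put $K_\alpha(D)=1+\ln D$ if $\alpha$ is split-additive, and $K_\alpha(D)=K(D)$ otherwise.

\begin{corollary}\label{C:cover}
Let $\alpha$ be an amplitude, let $D\ge1$, and let $Q$ be a module with $\dim Q\le D$. Then $Q$ has a filtration whose factors are quotients of rooted barcode modules $B_i$ with $\sum_i\alpha(B_i)\le K_\alpha(D)\alpha(Q)$.
\end{corollary}

\begin{proof}
We may assume $Q\ne0$. In general, apply Theorem~\ref{T:main}. In the split-additive case, take at most $D$ generators, and choose an ordering whose total amplitude is at most the average in Theorem~\ref{T:split}.
\end{proof}

\section{Discriminativity of amplitudes beyond barcodes}\label{S:disc}

We now show that amplitudes can detect the continuous moduli of two-parameter modules, and can amplify them by a logarithmic factor.

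\begin{theorem}\label{T:lower}
Let $h\ge1$, and let $P$ be the two-dimensional grid of side $4^h$.
\begin{enumerate}
\item Over every field, there are split-additive amplitudes $\alpha,\beta$ that agree on all barcode modules, and a module $M$ with $\dim M\le3\cdot32^h$, such that $\alpha(M)\ge h/4$ and $\beta(M)\le3$.
\item Let $\F$ be uncountable, and let $J$ be any invariant of modules that takes countably many values. There are modules $M,N$ of dimension at most $32^h$ with $J(M)=J(N)$, and a split-additive amplitude $\alpha$ with $\alpha(M)\ge h/4$ and $\alpha(N)\le1$.
\end{enumerate}
\end{theorem}

The second part applies, for example, to the rank invariant, the multigraded Betti numbers and all signed barcodes, and to any finite combination of them.

We first place a tree inside the grid. Consider the words $w$ of length $|w|\le h$ in the letters $1,2,3,4$. Number the words of length $h$ lexicographically, and let $a_w$ and $b_w$ be the first and last numbers of those that begin with $w$. We take $P=\{-4^h,\dots,-1\}\times\{1,\dots,4^h\}$ and put $p_w=(-a_w,b_w)$. Then $p_{w'}\le p_w$ if and only if $w'$ begins with $w$. For a module $Q$ we abbreviate $Q_{p_w}$ to $Q_w$.

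For $t\in\F\setminus\{0,1\}$, let $\ell_1,\dots,\ell_4\subseteq\F^2$ be the lines spanned by
\begin{equation}\label{E:lines}
(1,0),\quad(0,1),\quad(1,1),\quad(1,t).
\end{equation}
To a word $w=w_1\cdots w_j$ we associate the subspace
\[
V_w=\ell_{w_1}\otimes\dots\otimes\ell_{w_j}\otimes(\F^2)^{\otimes(h-j)}\subseteq(\F^2)^{\otimes h}.
\]
Let $M(t)$ be the module with $M(t)_p=\sum_{p_w\le p}V_w$ and with inclusions as structure maps. Then $M(t)_w=V_w$ and $\dim M(t)\le16^h\cdot2^h=32^h$.

Next we define the amplitudes. For a module $Q$ and a word $w$ with $|w|<h$, let
\[
\partial^Q_{t,w}\colon\bigoplus_{i=1}^4Q_{wi}\to Q_w\oplus Q_w,\qquad(x_i)_i\mapsto(x_1+x_3+x_4,\ x_2+x_3+tx_4),
\]
where on the right each $x_i$ stands for its image in $Q_w$. Put
\[
\varphi_t(Q)=\sum_{|w|<h}2^{-h-|w|-1}\dim\ker\partial^Q_{t,w}.
\]
The functors $Q\mapsto\ker\partial^Q_{t,w}$ are additive and left exact. So by Lemma~\ref{L:envelope}, $\beta_t=\widehat{\varphi_t}$ is a split-additive amplitude.

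\begin{lemma}\label{L:agree}
The value of $\beta_t$ on a barcode module does not depend on $t\in\F\setminus\{0,1\}$.
\end{lemma}

\begin{proof}
The amplitude $\beta_t$ is split-additive, and every quotient of an interval module is an interval module. It therefore suffices to show that $\varphi_t(\F[I])$ does not depend on $t$. Let $m$ be the number of points $p_{wi}$ in $I$. If $p_w\notin I$, the kernel of $\partial_{t,w}$ has dimension $m$. If $p_w\in I$, the matrix of $\partial_{t,w}$ has $m$ of the vectors \eqref{E:lines} as its columns. These are pairwise independent, so the kernel has dimension $\max\{m-2,0\}$.
\end{proof}

\begin{lemma}\label{L:gap}
Let $t,u\in\F\setminus\{0,1\}$ be distinct. Then $\beta_t(M(t))\ge h/4$ and $\beta_t(M(u))\le1$.
\end{lemma}

\begin{proof}
Let $v\in\{t,u\}$. On $M(v)$, the map $\partial_{t,w}$ is the tensor product of a linear map $\F^4\to\F^4$ with the identity of a space of dimension $2^{h-|w|-1}$. In the coordinates given by the spanning vectors of the four lines, the kernel of this linear map is defined by
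\[
\xi_1+\xi_3+\xi_4=0,\qquad\xi_3+v\xi_4=0,\qquad\xi_3+t\xi_4=0,\qquad\xi_2+\xi_3+tv\xi_4=0 .
\]
This kernel has dimension one if $v=t$, and is zero if $v=u$. There are $4^j$ words of length $j$, so
\[
\beta_t(M(t))\ge\varphi_t(M(t))=\sum_{j=0}^{h-1}4^j\,2^{-h-j-1}\,2^{h-j-1}=\frac h4 .
\]

On $M(u)$ every $\partial_{t,w}$ is an isomorphism. For a submodule $S\subseteq M(u)$, the map $\partial^S_{t,w}$ is therefore injective, and the snake lemma gives
\[
\dim\ker\partial^{M(u)/S}_{t,w}=\dim\coker\partial^S_{t,w}=2\dim S_w-\sum_{i=1}^4\dim S_{wi}.
\]
Put $n_j=\sum_{|w|=j}\dim S_w$, and note that $n_0\le2^h$. The sum defining $\varphi_t$ now telescopes:
\[
\varphi_t(M(u)/S)=\sum_{j=0}^{h-1}2^{-h-j-1}(2n_j-n_{j+1})=2^{-h}n_0-2^{-2h}n_h\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
If $|\F|\ge4$, choose distinct $t,u\in\F\setminus\{0,1\}$. By Lemmas~\ref{L:agree} and~\ref{L:gap}, the first claim holds with $\alpha=\beta_t$, $\beta=\beta_u$ and $M=M(t)$.

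If $|\F|\le3$, let $\mathbb K$ be the cubic extension of $\F$. It has at least six elements outside $\F$, so we can choose $t,u\in\mathbb K\setminus\F$ that are not Galois conjugate. Carry out the construction over $\mathbb K$, and put $\alpha(Q)=\beta_t(\mathbb K\otimes_\F Q)$ and $\beta(Q)=\beta_u(\mathbb K\otimes_\F Q)$. These are split-additive amplitudes that agree on barcode modules. Let $M$ be $M(t)$ regarded as a module over $\F$. Then $\mathbb K\otimes_\F M$ is the direct sum of the modules $M(t')$ over the three conjugates $t'$ of $t$. Lemma~\ref{L:gap} gives $\alpha(M)\ge h/4$ and $\beta(M)\le3$.

For the second claim, there are distinct $t,u$ with $J(M(t))=J(M(u))$, since $\F$ is uncountable. Take $M=M(t)$, $N=M(u)$ and $\alpha=\beta_t$.
\end{proof}

\begin{remark}
Place the grid in a coordinate plane of $\R^n$, with $n\ge2$. The same formulas then define finitely presented $\R^n$-modules and amplitudes on $\R^n$-modules. So the lower bounds hold in every number of parameters $n\ge2$.
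\end{remark}

\section{Amplitude distances and stability}\label{S:stab}

In this section we apply the preceding results to distances. The \define{span metric} of an amplitude \cite[Sec.~2.1]{GNOW} is the extended pseudometric
\[
\dist_\alpha(M,N)=\inf_{M\xleftarrow{f}C\xrightarrow{f'}N}\bigl(\alpha(\ker f)+\alpha(\coker f)+\alpha(\ker f')+\alpha(\coker f')\bigr).
\]
It satisfies $\dist_\alpha(M,0)=\alpha(M)$. Replacing $C$ by its image in $M\oplus N$ leaves the cokernels unchanged and replaces the kernels by quotients. We may therefore restrict to spans with $C\subseteq M\oplus N$. For such a span, each of the four kernels and cokernels is a subquotient of $M$ or of $N$.

\subsection{Comparison of amplitude distances}

\begin{corollary}
Suppose that $\alpha\le\beta$ on barcode modules. Then
\[
\dist_\alpha(M,N)\le K_\beta(D)\,\dist_\beta(M,N)
\]
for all modules $M,N$ of dimension at most $D$.
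\end{corollary}

\begin{proof}
By Corollary~\ref{C:cover} applied to $\beta$, we have $\alpha(Q)\le K_\beta(D)\beta(Q)$ whenever $\dim Q\le D$. Apply this to the kernels and cokernels of a span with $C\subseteq M\oplus N$.
\end{proof}

Conversely, $\dist_\alpha\le\dist_\beta$ forces $\alpha\le\beta$. So up to the factor $K_\beta(D)$, comparing two amplitude distances amounts to comparing two functions of barcodes.

\subsection{Universality}

\begin{definition}
Consider a finite-dimensional chain complex over $\F$ with a chosen homogeneous basis, whose members we call cells. A \define{multifiltration} $U$ assigns an upset $U_c\subseteq P$ to each cell $c$, such that $U_c\subseteq U_{c'}$ whenever $c'$ occurs in the boundary of $c$. It defines a complex of modules $\bigoplus_c\F[U_c]$, with homology modules $H_j(U)$. The \define{difference} in degree $j$ of two multifiltrations of the same complex is the barcode module
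\[
\Delta_j(U,U')=\bigoplus_{\deg c\in\{j,\,j+1\}}\F\bigl[(U_c\cup U'_c)\setminus(U_c\cap U'_c)\bigr].
\]
\end{definition}

Cellular chain complexes of multifiltered finite CW complexes are examples. In one parameter, the bars of $\Delta_j$ run between the old and new entry times of the cells. Applying the $\ell^r$-norm of bar lengths then gives the $\ell^r$-distance between the two filtration functions on these cells.

\begin{definition}
Fix $j\ge1$. An extended pseudometric $\dist$ on isomorphism classes of modules is \define{$\alpha$-stable} if
\[
\dist\bigl(H_j(U),H_j(U')\bigr)\le\alpha\bigl(\Delta_j(U,U')\bigr)
\]
for any two multifiltrations of a common chain complex.
\end{definition}

\begin{theorem}\label{T:univ}
Let $\alpha$ be any amplitude on the modules over a finite poset.
\begin{enumerate}
\item The pseudometric $\frac14\dist_\alpha$ is $\alpha$-stable.
\item Every $\alpha$-stable pseudometric $\dist$ satisfies $\dist(M,N)\le K_\alpha(D)\,\dist_\alpha(M,N)$ for all modules $M,N$ of dimension at most $D$.
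\end{enumerate}
For split-additive amplitudes, the order $\log D$ of this factor is optimal on two-dimensional grids.
\end{theorem}

The proof realizes each barcode of Corollary~\ref{C:cover} as the difference of two multifiltrations. We write $[p,\infty)$ for the upset generated by $p$.

\begin{lemma}\label{L:realize}
Let $B$ be a rooted barcode module and $f\colon B\to X$ a morphism. There is a complex concentrated in degrees $j+1$ and $j$, with multifiltrations $U,U'$ that agree in degree $j$, such that
\[
H_j(U)\cong X,\qquad H_j(U')\cong\coker f,\qquad\Delta_j(U,U')\cong B .
\]
\end{lemma}

\begin{proof}
Choose a presentation of $X$ by generators and relations. Regard the generators as cells of degree $j$ and the relations as cells of degree $j+1$, and assign $[p,\infty)$ to a cell that appears at $p$.

Write $B=\bigoplus_z\F[I_z]$, where $I_z$ has least element $p_z$. The set $T_z=[p_z,\infty)\setminus I_z$ is an upset. The image $x_z\in X_{p_z}$ of the $z$-th generator of $B$ vanishes on $T_z$. Express $x_z$ in the generators of $X$ present at $p_z$, and add a cell of degree $j+1$ with this expression as its boundary.

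In $U$, assign $T_z$ to the new cell. It then imposes a relation only where that relation already holds, so $H_j(U)\cong X$. In $U'$, assign $[p_z,\infty)$ to it. Then $H_j(U')$ is the quotient of $X$ by the elements $x_z$. The two upsets differ by $I_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:univ}]
For the first claim, let $U''_c=U_c\cap U'_c$. This is again a multifiltration. The quotient of the complex of $U$ by that of $U''$ is $\bigoplus_c\F[U_c\setminus U'_c]$. By the long exact sequence, the kernel of $H_j(U'')\to H_j(U)$ is a subquotient of the degree $j+1$ part of this quotient, and the cokernel is a subquotient of its degree $j$ part. Both are thus subquotients of $\Delta_j(U,U')$. The same holds for $U'$. Hence the span $H_j(U)\leftarrow H_j(U'')\to H_j(U')$ has cost at most $4\alpha(\Delta_j(U,U'))$.

For the second claim, take a span with $C\subseteq M\oplus N$ and factor its two maps through their images. By the triangle inequality, it suffices to prove the following for every inclusion $X'\subseteq X$:
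\begin{align}
\dist(X,X/X')&\le K_\alpha(D)\,\alpha(X')&&\text{if }\dim X'\le D,\label{E:epi}\\
\dist(X',X)&\le K_\alpha(D)\,\alpha(X/X')&&\text{if }\dim(X/X')\le D.\label{E:mono}
\end{align}

To prove \eqref{E:epi}, filter $X'$ by submodules $X'_i$ as in Corollary~\ref{C:cover}. Then $X/X'_i$ is the cokernel of a morphism $B_i\to X/X'_{i-1}$. Lemma~\ref{L:realize} and stability give $\dist(X/X'_{i-1},X/X'_i)\le\alpha(B_i)$. Summing over $i$ proves \eqref{E:epi}.

For \eqref{E:mono} we use pointwise duality $(-)^*$, which exchanges modules over $P$ and over $P^{\mathrm{op}}$. The function $Q\mapsto\alpha(Q^*)$ is an amplitude over $P^{\mathrm{op}}$, and it is split-additive exactly when $\alpha$ is. Apply the construction of the previous paragraph to the surjection $X^*\to(X')^*$, and dualize. We obtain a sequence of modules from $X$ to $X'$, and barcode modules $B_i$ over $P$, such that $\sum_i\alpha(B_i)\le K_\alpha(D)\alpha(X/X')$.

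The two modules in the $i$-th step are kernels of maps $E^0\to E^1$ given by the same scalar matrix $A$. Here $E^0$ and $E^1$ are direct sums of modules $\F[T]$, with each $T$ a downset. Moreover, $A$ has a nonzero entry from $\F[T]$ to $\F[T']$ only if $T'\subseteq T$. The downsets for the two modules agree in $E^0$, and in $E^1$ they differ by the intervals of $B_i$.

It remains to express these kernels as homology of multifiltrations. Write $E^l=\bar E^l/\hat E^l$, where $\bar E^l$ is the corresponding sum of copies of $\F[P]$, and $\hat E^l$ is the sum of the modules $\F[P\setminus T]$. The matrix $A$ maps $\hat E^0$ into $\hat E^1$. Consider the complex
\[
\hat E^0\xrightarrow{\ x\mapsto(x,-Ax)\ }\bar E^0\oplus\hat E^1\xrightarrow{\ (x,y)\mapsto Ax+y\ }\bar E^1
\]
in degrees $j+1$, $j$ and $j-1$. Its homology in degree $j$ is $A^{-1}(\hat E^1)/\hat E^0=\ker(E^0\to E^1)$. The two choices of downsets give two multifiltrations of one chain complex, with difference $B_i$. Stability bounds the $i$-th step by $\alpha(B_i)$, and \eqref{E:mono} follows.

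Finally, let $\alpha,\beta$ and $M$ be as in the first part of Theorem~\ref{T:lower}. Differences of multifiltrations are barcode modules, on which $\alpha$ and $\beta$ agree. So $\frac14\dist_\alpha$ is $\beta$-stable. However, $\frac14\dist_\alpha(M,0)\ge h/16$, while $\dist_\beta(M,0)\le3$ and $\dim M\le3\cdot32^h$. This proves optimality.
\end{proof}

\end{document}
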